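\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bG}{\mathbb{G}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}\newcommand{\sF}{\mathsf{F}}
\newcommand{\Br}{\operatorname{Br}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\om}{\omega}
\newcommand{\step}[1]{\medskip\noindent Step #1.}

\title{Rationality of Multiplicative Invariant Fields of Dimension $4$}
\author{Claude}
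\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite subgroup $G$ of $GL_4(\bZ)$ acts on $\bC(M)=\bC(x_1,x_2,x_3,x_4)$ by purely monomial automorphisms, and there are $710$ such groups up to conjugation. Hoshi, Kang and Yamasaki found five of them for which the unramified Brauer group of $\bC(M)^G$ is non-trivial. They left open whether the other fields are rational. We prove that all the other $705$ fields are rational over $\bC$. Thus, in dimension $4$, a multiplicative invariant field is rational if and only if its unramified Brauer group vanishes, and rationality, stable rationality and retract rationality coincide. The proof is geometric and requires no new computer calculation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{seInt}

Noether's problem asks whether the fixed field of a finite linear group is rational, i.e. purely transcendental over the ground field. When the group has an abelian normal subgroup, taking invariants in two stages leads to actions by monomials. This article decides the rationality problem over $\bC$ for all purely monomial actions in four variables.

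\begin{definition}
Let $G$ be a finite subgroup of $GL_n(\bZ)$ and $M=\bZ^n$ be the associated $G$-lattice. An element $g=(a_{ij})$ acts on $\bC(M)=\bC(x_1,\ldots,x_n)$ by $g(x_i)=\prod_j x_j^{a_{ij}}$. The action is called {\it purely monomial}, and $\bC(M)^G$ is called a {\it multiplicative invariant field}. It is the function field of $T/G$, where $T$ is the torus with character lattice $M$.
\end{definition}

For a finitely generated extension $K$ of $\bC$ one has the implications
\[
\text{rational}\Rightarrow\text{stably rational}\Rightarrow\text{retract rational}\Rightarrow\Br_u(K)=0,
\]
where $\Br_u(K)$ is the unramified Brauer group (see \cite[Section 1]{HKY}). The following results are known.

\begin{theorem}[Hajja \cite{Ha}, Hajja and Kang \cite{HK1,HK2}, Hoshi and Rikuna \cite{HR}]\label{th3}
If $M$ has rank $\le 3$, then $\bC(M)^G$ is rational.
\end{theorem}

\begin{theorem}[Hoshi, Kang and Kitayama {\cite[Theorem 1.16]{HKK}}]\label{thDec}
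If $M$ has rank $4$ and is a direct sum of two non-zero $G$-lattices, then $\bC(M)^G$ is rational.
\end{theorem}

Kitayama \cite{Ki} proved rationality for the subgroups of $GL_n(\bZ)$ isomorphic to $(C_2)^n$, and Lemire \cite{Le1} showed how to remove the reflections from $G$. The negative results in rank $4$ rest on Saltman's formula for $\Br_u$ \cite{Sa}.

\begin{theorem}[Hoshi, Kang and Yamasaki {\cite[Theorem 1.10]{HKY}}]\label{thHKY}
Among the $710$ conjugacy classes of finite subgroups $G$ of $GL_4(\bZ)$, those with $\Br_u(\bC(M)^G)\ne0$ are the five in {\rm Table 1}.
\end{theorem}

\begin{center}
Table 1: the five groups of rank $4$ with non-trivial unramified Brauer group\\[2mm]
\begin{tabular}{lll}
\hline
$G$ & GAP ID & $\Br_u(\bC(M)^G)$\\\hline
$D_4$ & $(4,12,4,12)$ & $\bZ/2\bZ$\\
$Q_8$ & $(4,32,1,2)$ & $(\bZ/2\bZ)^{\oplus2}$\\
$QD_8$ & $(4,32,3,2)$ & $\bZ/2\bZ$\\
$SL_2(\bF_3)$ & $(4,33,3,1)$ & $(\bZ/2\bZ)^{\oplus2}$\\
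$GL_2(\bF_3)$ & $(4,33,6,1)$ & $\bZ/2\bZ$\\\hline
\end{tabular}
\end{center}

\medskip
The rationality of the fields with trivial unramified Brauer group is left open in \cite{HKY}. Our main result answers this question in rank $4$.

\begin{theorem}\label{thMain}
Let $G$ be a finite subgroup of $GL_4(\bZ)$ and $M$ be the associated lattice. The following statements are equivalent:\\
{\rm (i)} $\bC(M)^G$ is rational;\\
{\rm (ii)} $\bC(M)^G$ is stably rational;\\
{\rm (iii)} $\bC(M)^G$ is retract rational;\\
{\rm (iv)} $\Br_u(\bC(M)^G)=0$;\\
{\rm (v)} $G$ is not conjugate to one of the five groups in {\rm Table 1}.
\end{theorem}

Here is an application to Noether's problem.

\begin{corollary}\label{corN}
Let $G\le S_5$ be a group of permutation matrices and $D\le GL_5(\bC)$ be a finite group of diagonal matrices normalized by $G$. Then $\bC(x_1,\ldots,x_5)^{D\rtimes G}$ is rational.
\end{corollary}

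\begin{remark}
(1) All the fields involved are defined over $\overline{\bQ}$, so both results hold over any algebraically closed field of characteristic $0$.\\
(2) From Theorem \ref{thHKY} we use only the five non-zero Brauer groups. The vanishing in the other $705$ cases, obtained in \cite{HKY} with GAP, is reproved here.\\
(3) The rationality problem for algebraic tori has a different answer. Of the $710$ lattices, $223$ define tori which are not stably rational \cite{HY}; see also \cite{Le2}. For these lattices the action on $T$ cannot be linearized, even stably.
\end{remark}

The proof starts from Dade's list of the maximal finite subgroups of $GL_4(\bZ)$ and treats all subgroups of each maximal group together. Two lattices need new constructions. For $\sA_4^*$, the quotient of $T$ by $D_5$ or $A_5$ is identified with a space of pencils of binary quintics, on which $PGL_2$ acts although it does not act on $T$. The pencils are those of Poncelet and Darboux (see \cite[Chapter 2]{Do}) and of Mestre \cite{Me}. The skew matrix behind Mestre's pencils also appears in the recent solution of Noether's problem for alternating groups by Scavia, Tschinkel and Zhang \cite{STZ}. For $\sD_4$, we construct an equivariant model of $T/\{\pm1\}$ inside the space of $3\times3$ matrices. It was suggested by Naruki's identification of this torus with the moduli space of marked cubic surfaces \cite{Na}. The hardest groups are those which contain the bad group $Q_8$ but have trivial unramified Brauer group. Their quotients are reduced to products of two conics over a surface, and then to quadrics.

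Section \ref{sePre} contains the preliminaries. Section \ref{seA4} treats $\sA_4$ and $\sA_4^*$. Section \ref{seB4} treats the signed permutation groups acting on $\sD_4$, which include all its $2$-groups. Section \ref{seA2} treats $\sA_2\oplus\sA_2$ and $\sA_2\otimes\sA_2$. Sections \ref{seF4} and \ref{seQ8} finish the lattice $\sD_4$, and the results are assembled in Section \ref{sePT}.

\medskip
Notation and terminology: $C_n$ is cyclic of order $n$, $D_n$ is dihedral of order $2n$, $QD_8$ is quasi-dihedral of order $16$, and $F_{20}=C_5\rtimes C_4\le S_5$. Root systems and root lattices are written $\sA_n,\sB_n,\sD_n,\sF_4$, and a star denotes the dual lattice. The group $W(\sB_n)=\{\pm1\}^n\rtimes S_n$ consists of the signed permutation matrices. We fix a primitive cube root of unity $\om$. For triples indexed by $\bZ/3\bZ$, the symbol $\propto$ means equality up to a non-zero factor independent of the index.

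\section{Preliminaries}\label{sePre}

\begin{theorem}\label{thLin}
Let a finite group $G$ act by $\bC$-automorphisms on a field $L\supset\bC$.\\
{\rm (1) (\cite[Theorem 3.1]{AHK})} If the action extends to $L(x)$ by $g(x)=a_gx+b_g$ with $a_g,b_g\in L$, then $L(x)^G$ is rational over $L^G$.\\
{\rm (2) (}No-name lemma, see {\rm \cite[Theorem 1]{HK3})} If $G$ is faithful on $L$ and $V$ is a linear representation of $G$, then $L(\bP(V))^G$ is rational over $L^G$.
\end{theorem}

We use the following classical facts freely. A unirational complex surface is rational (Castelnuovo). An irreducible quadric with a smooth rational point is rational, and so is a del Pezzo surface of degree $6$ with a rational point \cite[Chapter IV]{Ma}. If $k$ is the function field of a complex curve, then $\Br(k)=0$, quadratic forms over $k$ in three or more variables are isotropic, and torsors under $k$-tori are trivial \cite{Se}.

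\begin{theorem}[Dade \cite{Da}; see also {\cite[Section 5]{Le3}}]\label{thDade}
Let $G\le GL_4(\bZ)$ be finite. Then $M$ is decomposable, or $G$ is conjugate to a subgroup of the isometry group of one of the lattices
$\bZ^4$, $\sA_4$, $\sA_4^*$, $\sA_2\oplus\sA_2$, $\sA_2\otimes\sA_2$, $\sD_4$.
\end{theorem}

\begin{theorem}[Kitayama and Yamasaki \cite{KY}, Kang and Zhou \cite{KZ}]\label{thKZ}
Let a finite group $G\le GL_4(\bQ)$ act linearly on $\bQ(z_1,\ldots,z_4)$. If $G$ is not isomorphic to $C_8$ or $C_3\rtimes C_8$, then the fixed field is rational over $\bQ$.
\end{theorem}

\begin{lemma}\label{lemEasy}
Let $M$ have rank $4$. Then $\bC(M)^G$ is rational in each of the following cases:\\
{\rm (a)} $G$ permutes a basis of $M$ up to sign;\\
{\rm (b)} $M^G\ne0$;\\
{\rm (c)} $G$ contains a reflection.
\end{lemma}

\begin{proof}
(a) The substitution $z_a=(x_a-1)/(x_a+1)$ makes the action linear. The group $C_3\rtimes C_8$ is not contained in $W(\sB_4)$, since an element of order $8$ lies over a $4$-cycle. Abelian linear groups have rational fixed fields over $\bC$. Theorem \ref{thKZ} covers the rest.

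(b) There is an invariant surjection $M\to\bZ$, with kernel $M_0$ say. Apply Theorem \ref{thLin} (1) to $L=\bC(M_0)$, and then Theorem \ref{th3}.

(c) This is Lemire's reduction \cite{Le1}. Write $G=G'\rtimes\Omega$, where $G'$ is generated by the reflections and $\Omega$ stabilizes a Weyl chamber. Write a dominant $m\in M$ as $m_0+\sum n_i\varpi_i$, with $m_0$ fixed by $G'$ and $\varpi_i$ the fundamental weights. Send $x^m$ to $x^{m_0}\prod_i o_i^{n_i}$, where $o_i$ is the orbit sum of $x^{\varpi_i}$. This maps the monoid algebra of the dominant elements isomorphically onto $\bC[M]^{G'}$ \cite[Chapter 6]{Lo}, and it commutes with $\Omega$. Hence $\bC(M)^G\simeq\bC(M)^\Omega$. Since $\Omega$ fixes the sum of the positive roots, (b) applies.
\end{proof}

A conic is called unramified at a place if its Brauer class has trivial residue there.

\begin{lemma}\label{lemCon}
Let $k$ be the function field of a complex curve.\\
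{\rm (1)} Let $O,O_1,O_2\in\bP^1(k)$ with $O_a\ne O$. Let $\mathcal C_a$ $(a=1,2)$ be a conic over $k(\tau)$, unramified outside $\{O,O_a\}$. Then the function field of $\mathcal C_1\times\mathcal C_2$ is rational over $k$.\\
{\rm (2)} Let $k'/k$ be quadratic and $\mathcal C$ be a conic over $k'(\tau)$, unramified outside $\{0,\infty\}$. Then the function field of its Weil restriction to $k(\tau)$ is rational over $k$.
\end{lemma}

\begin{proof}
(1) Take $O=\infty$ and $O_a=\tau_a$. By Faddeev's exact sequence and $\Br(k)=0$, the conic $\mathcal C_a$ is $x_a^2-c_ay_a^2=\tau-\tau_a$ for some $c_a\in k^\times$. Eliminating $\tau$ leaves a quadric threefold over $k$, which has a smooth point.

(2) The conic is $x^2-cy^2=\tau$ with $c\in k'^\times$. Eliminating $\tau$ leaves the condition $x^2-cy^2\in k$. This is a non-degenerate quadratic equation in four variables over $k$.
\end{proof}

\begin{definition}\label{defH}
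Let $B$ be the line $\nu_0+\nu_1+\nu_2=0$ in $\bP^2$, parametrized by $\nu_j(s)=\om^j(s-\om^j)$. The permutations $\nu_j\mapsto\nu_{j+1}$ and $\nu_j\mapsto\nu_{-j}$ act by $s\mapsto\om^{-1}s$ and $s\mapsto1/s$.

Let $u_i$ $(i\in\bZ/3\bZ)$ be variables, and $\gamma$ be the M\"obius transformation with $\gamma(u_i)=u_{i+1}$. Label its fixed points $h_1,h_2$ so that $\theta(u)=(u-h_1)/(u-h_2)$ satisfies $\theta\circ\gamma=\om\theta$. Put
\begin{gather*}
\theta_i=\theta(u_i)=\om^i\theta_0,\qquad t=\theta_0^3,\qquad \epsilon_k=\theta(\om^k),\qquad f_k=\textstyle\prod_i\nu_k(u_i),\\
P_k=h_1h_2+\om^kh_1+\om^{2k},\qquad P_k'=h_1h_2+\om^kh_2+\om^{2k}.
\end{gather*}
\end{definition}

We have $\bC(u_0,u_1,u_2)=\bC(h_1,h_2,\theta_0)$. The fixed field of the cyclic permutation is $\bC(h_1,h_2,t)$, and a transposition interchanges $h_1$ and $h_2$. A M\"obius transformation applied to all the $u_i$ acts in the same way on $h_1$ and $h_2$. For a constant $a$,
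\begin{equation}\label{eqH}
u_i-a=\frac{(h_2-a)(\theta_i-\theta(a))}{\theta_i-1},\qquad
\prod_i(u_i-a)=\frac{(h_2-a)^3t-(h_1-a)^3}{t-1}.
\end{equation}

\begin{lemma}\label{lemH}
We have $f_k\propto(\om^k-h_2)^3(t-\epsilon_k^3)$ and
\begin{equation}\label{eqXi}
\om^{k+1}\epsilon_{k+1}-\om^{k+2}\epsilon_{k+2}\propto\om^k(\om^k-h_2)P_k'.
\end{equation}
Moreover, $t\mapsto(f_0:f_1:f_2)$ is an isomorphism over $\bC(h_1,h_2)$ onto the line
\begin{equation}\label{eqLine}
\textstyle\sum_k\om^kP_kP_k'\,f_k=0.
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from \eqref{eqH}. Expanding the numerators shows that $\om^{l(k+1)}\epsilon_{k+1}-\om^{l(k+2)}\epsilon_{k+2}$ is proportional to $\om^k-h_2$ times $\om^k$, $\om^kP_k'$, $\om^{2k}P_k$, for $l=0,1,2$ respectively. The product of these three expressions is $\epsilon_{k+1}^3-\epsilon_{k+2}^3$. Now use $\sum_k(\epsilon_{k+1}^3-\epsilon_{k+2}^3)(t-\epsilon_k^3)=0$.
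\end{proof}

\section{The lattices $\sA_4$ and $\sA_4^*$}\label{seA4}

Both lattices have isometry group $S_5\times\{\pm1\}$. We write $\Sigma$ for the image of $G$ in $S_5$.

\begin{theorem}\label{thA4}
$\bC(\sA_4)^G$ is rational for every $G\le S_5\times\{\pm1\}$.
\end{theorem}

\begin{proof}
The torus $\bG_m^5/\bG_m$ is birational to the moduli space of seven points $y_1,\ldots,y_5,0,\infty$ on $\bP^1$, and $-1$ interchanges the last two. Forgetting these two points maps it to the moduli surface of five points, on which $\Sigma$ acts faithfully. The function field $K$ of the quotient surface is rational. Over $K$ the universal curve is a conic with a divisor of degree $5$, so it is $\bP^1_K$. The generic fibre of $T/G$ over $K$ is therefore $\bP^1\times\bP^1$, or a quadratic Weil restriction of $\bP^1$, or the symmetric square of $\bP^1$. Each of these is $K$-rational.
\end{proof}

\begin{lemma}\label{lemPen}
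Let $(H,H')=(D_5,F_{20})$ or $(A_5,S_5)$. To a general $x\in(\bP^1)^5$ one can attach, rationally in $x$, the pencil $\Lambda(x)$ of fibres of a rational function $\phi$ of degree $5$ having $\{x_1,\ldots,x_5\}$ as a fibre, so that\\
{\rm (i)} $\Lambda$ is $H'$-invariant and $PGL_2$-equivariant;\\
{\rm (ii)} $\Lambda(x')=\Lambda(x)$ when $x'$ is a nearby fibre of $\phi$, labelled by continuity;\\
{\rm (iii)} the monodromy group of $\phi$ is contained in $H$.
\end{lemma}

\begin{proof}
We look for $\phi(x)=\sum c_i/(x-x_i)$ with all $c_i\ne0$.

Case 1. $H=D_5$. Regard unordered pairs $\{x,y\}$ as points of $\bP^2$. The pairs containing $x_i$ form the line $\ell_i=(x-x_i)(y-x_i)=0$. For $d=1,2$, no three of the five points $\{x_i,x_{i+d}\}$ $(i\in\bZ/5\bZ)$ are collinear, so they lie on a unique conic $K_d$, which is smooth. It meets each $\ell_i$ in two of them, so it contains none of the other five pairs.

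The quartic $K_1\cup K_2$ passes through the ten points $\ell_i\cap\ell_j$ and contains no $\ell_i$. Hence its equation is $\sum c_i\prod_{j\ne i}\ell_j=0$ with all $c_i\ne0$. Define $\phi$ with these $c_i$. Since $(\phi(x)-\phi(y))/(y-x)=\sum c_i/\ell_i$, the quartic is the locus of pairs lying in one fibre of $\phi$. So it determines the pencil. The group $F_{20}$ preserves $\{K_1,K_2\}$, which gives (i). As the fibre moves, its ten pairs stay on the same conics. This gives (ii), and shows that the monodromy preserves the pentagon.

Case 2. $H=A_5$. The function $-\phi'=\sum c_i/(x-x_i)^2$ is a square if and only if $c_i=r_i^2$ for a solution of
\[
\textstyle\sum_{j\ne i}r_j/(x_i-x_j)=0\qquad(1\le i\le5).
\]
The matrix of this system is skew of size $5$, and its $4\times4$ principal Pfaffians are non-zero for general $x$. So the solution is unique up to a scalar, and all $r_i\ne0$. Thus there is exactly one function of degree $5$, up to M\"obius transformations of the target, which has the given fibre and only odd ramification indices. Uniqueness gives (i) and (ii), and oddness gives (iii).
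\end{proof}

\begin{theorem}\label{thA4d}
$\bC(\sA_4^*)^G$ is rational for every $G\le S_5\times\{\pm1\}$.
\end{theorem}

\begin{proof}
Here $T=\{x_1x_2x_3x_4x_5=1\}$, and $-1$ inverts all the coordinates.

\step1 If $\Sigma\le S_4$, apply Lemma \ref{lemEasy} (a). If $\Sigma\le S_3\times S_2$, inverting $x_4,x_5$ identifies $T$ with $\{y_1y_2y_3=y_4y_5\}\simeq\bG_m^5/\bG_m$. If $\Sigma\le D_5$, the formula $x_i=y_{i+1}/y_{i-1}$ gives an isomorphism $\bG_m^5/\bG_m\to T$ which carries $D_5\times\{\pm1\}$ to itself. Theorem \ref{thA4} settles these two cases. There remain $\Sigma=F_{20},A_5,S_5$. Then $H\le G\le H'\times\{\pm1\}$, with $(H,H')$ as in Lemma \ref{lemPen}.

\step2 By (ii) and (iii), the components of the general fibres of $\Lambda$ on $(\bP^1)^5/H$ are curves, each mapping birationally onto its pencil. Let $F\subset\bC(x_1,\ldots,x_5)^H$ be the field of functions constant on these curves. It has transcendence degree $4$ and is stable under $H'\times PGL_2$.

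In terms of the binary quintic $f$ with roots $x_i$, the function $N=\prod x_i$ is $-f(0)/f(\infty)$. So it has degree at most $1$ on a pencil. If it were constant on the general pencil, then by equivariance so would be $f(a)/f(b)$ for all $a,b$, which is absurd. Hence $\bC(x_1,\ldots,x_5)^H=F(N)$, and a general level set of $N$ is a birational section of the family of curves. The scalings $x\mapsto cx$ preserve the family and permute the level sets transitively. So $N=1$ is such a section, and restriction gives
\[
F\simeq\bC(T)^H.
\]
This is compatible with $H'\times\{\pm1\}$, where $-1$ acts on $F$ as $x\mapsto1/x$ in $PGL_2$.

\step3 Choose a coordinate on $\bP^1$ in which this involution is $x\mapsto-x$, and let $\bG_a\rtimes\bG_m$ be the affine group. The function $\phi$ has at least three critical points, because its fibre is a general quintic. So the affine group acts with finite general stabilizers. Put $F_1=F^{\bG_a}$ and $F_2=F_1^{\bG_m}$. Then $F=F_1(\mu)$, where $\mu$ is the mean of the critical points, and $G$ acts on $\mu$ by signs. Also $F_1=F_2(\lambda)$, where $\lambda$ is a semi-invariant of least positive weight. As $G$ commutes with $\bG_m$, it multiplies $\lambda$ by elements of $F_2$. By Theorem \ref{thLin} (1), $F^G$ is rational over $F_2^G$. The last field is unirational of transcendence degree $2$, hence rational.
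\end{proof}

\section{The subgroups of $W(\sB_4)$ acting on $\sD_4$}\label{seB4}

Let $M=\sD_4\subset\bigoplus_{a=1}^4\bZ e_a$ be the lattice of vectors with even coordinate sum. Then $\bC(M)$ is the fixed field of $t\mapsto-t$ in $\bC(t_1,\ldots,t_4)$. Put $z_a=(t_a-1)/(t_a+1)$. The map $t\mapsto-t$ inverts every $z_a$, and $W(\sB_4)$ acts on the $z_a$ by signed permutations.

Write $s_a$ for the sign change of $e_a$, and $s_{12}=s_1s_2$, etc. If $I$ is a set of indices stable under $g$, let $\psi_I(g)$ be the product of the signs of $g$ on $I$. Put $\psi=\psi_{\{1,2,3,4\}}$, so that $\ker\psi=W(\sD_4)$. Let $V_4$ be the normal Klein subgroup of $S_4$, and $E$ be the group of elements of $W(\sD_4)$ lying over $V_4$. It is extraspecial of order $32$ and normal in $\Aut(\sD_4)$. Its $18$ non-central involutions are conjugate under $\Aut(\sD_4)$, and its two quaternion subgroups are conjugate under $W(\sB_4)$.

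Identify $e_a$ with $\eta^{a-1}$, where $\eta$ is a primitive eighth root of unity. Then $M=(1-\eta)\bZ[\eta]$, and multiplication by $\eta$ belongs to $W(\sB_4)$. Put
\[
D_8=\langle\eta,\ \eta^n\mapsto\eta^{-n}\rangle,\qquad QD_8=\langle\eta,\ \eta^n\mapsto\eta^{3n}\rangle,\qquad
G_0=\langle(12)s_{34},\ (34)s_1\rangle\simeq D_4.
\]

\begin{lemma}\label{lemSplit}
Let $G\le W(\sB_4)$. Then $\bC(M)^G$ is rational in each of the following cases:\\
{\rm (a)} $G\le S_4\times\{\pm1\}$;\\
{\rm (b)} $G\le S_3\times\langle s_{123},s_4\rangle$;\\
{\rm (c)} there are disjoint non-empty $G$-stable sets $I,J$ such that each $g\in G$ acts on the $e_j$ $(j\in J)$ as $\psi_I(g)$ times a permutation;\\
{\rm (d)} $G\le D_8$.
\end{lemma}

\begin{proof}
In (a), (b), (c) we give generators of $\bC(M)$ on which $G$ acts through a decomposable lattice, so that Theorem \ref{thDec} applies. Let $\sigma_n$ denote the elementary symmetric functions.

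(a) Take the $t_a/t_b$ and $h=\sigma_3/\sigma_1$, formed from $t_1,\ldots,t_4$. Note that $h(1/t)=1/h(t)$.

(b) Take $t_1/t_2$, $t_2/t_3$, $ht_4$, $h/t_4$, where $h=\sigma_2/\sigma_1$ is formed from $t_1,t_2,t_3$.

(c) Put $Z=\prod_{a\in I}z_a$ and $h=(1+Z)/(1-Z)$. Then $h(-t)=-h(t)$ and $g(h)=h^{\psi_I(g)}$. Take the $t_j/h$ $(j\in J)$ and the monomials of even degree in the $t_a$ $(a\notin J)$.

(d) The basis $(1-\eta)\eta^n$ $(0\le n\le3)$ is permuted up to sign.
\end{proof}

\begin{theorem}\label{thB4}
Let $G\le W(\sB_4)$. If $\bC(\sD_4)^G$ is not rational, then $G$ is conjugate to $G_0$, or $G\cap E\simeq Q_8$. If $G$ is a $2$-group, the second case means that $G$ is conjugate to $Q_8\le E$ or to $QD_8$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemEasy}, assume that $G$ has no reflections and that $M^G=0$. Put $N=G\cap\{\pm1\}^4$ and $\Sigma=G/N\le S_4$. No $s_a$ lies in $N$. So, up to renumbering, $N$ is one of
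\begin{equation}\label{eqN}
1,\quad\langle s_{123}\rangle,\quad\langle s_{12},s_{23}\rangle,\quad\langle s_{12}\rangle,\quad\langle s_{12},s_{134}\rangle
\end{equation}
if $-1\notin G$. If $-1\in G$, then $N$ is $\{\pm1\}$, $\langle s_{12},s_{34}\rangle$, or the group of all even sign changes.

\step1 $N=1$. By Shapiro's lemma, $G$ is determined up to conjugation by $\Sigma$ and, for each orbit, the character by which the stabilizer of an index $a$ acts on $e_a$. These characters are non-trivial because $M^G=0$. The stabilizers are subgroups of $S_3$, so each character is $\sgn$. Hence $G$ is conjugate to $\{\sgn(g)g:g\in\Sigma\}$, and Lemma \ref{lemSplit} (a) applies.

\step2 $N=\langle s_{123}\rangle$, or $N=\{\pm1\}$ and $\Sigma\cap V_4=1$. We may assume $\Sigma\le S_3$. The image of $G$ in $W(\sB_3)/\{\pm1\}=\bF_2^2\rtimes S_3$ meets $\bF_2^2$ trivially, and $\bF_2^2$ is a projective $\bF_2[\Sigma]$-module. So this image is conjugate into $S_3$, and Lemma \ref{lemSplit} (b) applies.

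\step3 $N=\langle s_{12},s_{23}\rangle$. Then $\Sigma\le S_3$. Both $\chi=\psi_{\{4\}}$ and $\psi_{\{1,2,3\}}$ are characters of $\Sigma$, and $\chi\ne1$. So $\psi_{\{1,2,3\}}$ is $\chi$ or $1$. In the first case Lemma \ref{lemSplit} (c) applies. In the second, replace $z_a$ by $z_az_4$ for $a\le3$. The new coordinates are again inverted by $t\mapsto-t$ and permuted up to sign by $G$, and we are in the first case.

\step4 $N=\langle s_{12}\rangle$ or $\langle s_{12},s_{134}\rangle$. Then $G\le W(\sB_2)\times W(\sB_2)$. The first projection is injective, since $G$ contains neither a reflection nor $s_{34}$. The image $G''$ of the second projection is a quotient of $G/\langle s_{12}\rangle$, so it is elementary abelian of order at most $4$. It has no fixed vector, so it contains $-1$. If $G''=\{\pm1\}$, then $\bZ(e_3-e_4)$ is a direct summand of the $G$-lattice $M$, and we are done.

Otherwise $G\simeq W(\sB_2)$, and $G''\simeq G/\langle s_{12}\rangle$ is the diagonal group or $\langle-1,(34)\rangle$. The characters of $G''$ occurring in $\bQ e_3+\bQ e_4$ are the two which are non-trivial on $-1$. If $\psi_{\{1,2\}}$ is one of them, then Lemma \ref{lemSplit} (c) applies with $I=\{1,2\}$, after conjugating by $s_4$ if necessary. If not, then $(12)s_{34}\in G$, and the element of $G$ with first component $s_1$ has second component outside $\{\pm1\}$. That component is not diagonal, as $s_{13},s_{14}\notin N$. Hence $G$ is conjugate to $G_0$.

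\step5 $-1\in N$ and $|N|>2$. Put $\lambda_a=t_a+t_a^{-1}$ and $x_a=t_a-t_a^{-1}$. Regard $\lambda$ modulo affine substitutions as a point of $\bP^2=\bP(\bC^4/\bC)$, and $x$ as a point of $\bP^3$. Since $x_a^2=\lambda_a^2-4$, we have
\[
\textstyle\sum_a\mu_a=0,\qquad\mu_a=x_a^2\big/\prod_{b\ne a}(\lambda_a-\lambda_b).
\]
Conversely, this equation says that $x_a^2=q(\lambda_a)$ for a quadratic polynomial $q$. Normalizing $q$ to $\lambda^2-4$ determines $\lambda$ and $x$ up to sign. So the equation defines a birational model of $T/\{\pm1\}$.

It follows that $T/N$ is birational to $\bP^2\times S$ for a surface $S$. If $N=\langle s_{12},s_{34}\rangle$, take $S=\bP^1\times\bP^1$ with coordinates $x_1/x_2$ and $x_3/x_4$. If $N$ is the even group, put $\delta=\prod x_a/\prod_{a<b}(\lambda_a-\lambda_b)$ and take
\[
S=\{\textstyle\sum\mu_a=0,\ \prod\mu_a=\delta^2\}\subset\bP(1,1,1,1,2).
\]
In both cases $\Sigma$ acts linearly on $\bP^2$, and faithfully on $S$ because it permutes the four curves $x_a=0$. Apply Theorem \ref{thLin} (2).

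\step6 $N=\{\pm1\}$ and $\Sigma\cap V_4\ne1$. An element of $G$ over $V_4$ has square $\pm1$, so it lies in $E$. An element $g$ over $(12)$ has square $1$. It is not scalar on $\langle e_3,e_4\rangle$, since otherwise $g$ or $-g$ is a reflection. Hence $\psi(g)=-1$.

Suppose $G\le W(\sD_4)$, so that $\Sigma$ has no transposition. If $G\cap E$ contains a non-central involution, conjugate it to $s_{12}$ in $\Aut(\sD_4)$. This normalizes $W(\sD_4)$, so Step 5 applies. Otherwise $\Sigma$ has no $4$-cycle either, and $G\cap E$ is $Q_8$ or $C_4$. In the latter case $G$ is conjugate to $\langle\eta^2\rangle\le D_8$.

Suppose $G\not\le W(\sD_4)$. Then $\psi$ is the sign character of $\Sigma$. If $\Sigma$ has no $4$-cycle, it is conjugate to $\langle(12),(34)\rangle$. By the first paragraph, $G$ is then conjugate to $\langle(12)s_4,(34)s_2\rangle$. This single class includes the subgroup $\langle\eta^2,\eta^n\mapsto\eta^{-n}\rangle$ of $D_8$. If $\Sigma$ has a $4$-cycle, we may assume $\eta\in G$. For $\Sigma=C_4$ we get $G\le D_8$. For $\Sigma=D_4$, the group $G$ contains an element conjugating $\eta$ to $\pm\eta^{-1}$, so it is $D_8$ or $QD_8$; and $QD_8\cap E\simeq Q_8$. For $\Sigma=S_4$, the conjugates of $\eta^2$ generate $G\cap E\simeq Q_8$. Lemma \ref{lemSplit} (d) finishes the proof.
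\end{proof}

\section{The lattices $\sA_2\oplus\sA_2$ and $\sA_2\otimes\sA_2$}\label{seA2}

The isometry groups of these lattices have orders $288$ and $144$. Each has a normal Sylow $3$-subgroup $C_3\times C_3$. Each has a Sylow $2$-subgroup permuting a basis up to sign, because $-1$ and the diagram automorphism permute the simple roots of $\sA_2$ up to sign.

\begin{lemma}\label{lemOdd}
Let $G\le W(\sB_4)$ be a $2$-group and $M'\subset\bZ^4$ be a $G$-sublattice of odd index. Then $\bC(M')^G$ is rational.
\end{lemma}

\begin{proof}
The group $W(\sB_4)$ contains a Sylow $2$-subgroup of $\Aut(\sD_4)$. So Theorems \ref{thDec}, \ref{thDade}, \ref{thA4}, \ref{thA4d}, \ref{thB4} and Lemma \ref{lemEasy} (a) show that at most three conjugacy classes of $2$-groups in $GL_4(\bZ)$ have non-rational fixed fields. They must be the three $2$-groups of Table 1, whose unramified Brauer groups have elements of order $2$. On the other hand, the rational field $\bC(\bZ^4)^G$ is an extension of $\bC(M')^G$ of odd degree. Hence $\Br_u(\bC(M')^G)$ has no element of order $2$.
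\end{proof}

\begin{theorem}\label{thA2}
Let $M=\sA_2\oplus\sA_2$ or $\sA_2\otimes\sA_2$. Then $\bC(M)^G$ is rational for every $G\le\Aut(M)$.
\end{theorem}

\begin{proof}
Write $G=G_3\rtimes G_2$ with Sylow subgroups $G_3$ and $G_2$. After conjugation, $G_2$ lies in any chosen Sylow $2$-subgroup of $\Aut(M)$.

\step1 $M=\sA_2\oplus\sA_2$. The torus $\bG_m^3/\bG_m$ of $\sA_2$ is birational to $B\times B$ by
\[
y\mapsto\big((y_{j+1}-y_{j+2})_j,\ (y_j(y_{j+1}-y_{j+2}))_j\big).
\]
The group $S_3$ acts diagonally, and $-1$ interchanges the factors. In the four parameters $s$ of $B^4$, therefore, $G_3$ multiplies the variables by roots of unity, while $G_2$ permutes and inverts them. Taking $G_3$-invariants leaves a sublattice of odd index in $\bZ^4$, and Lemma \ref{lemOdd} applies.

\step2 $M=\sA_2\otimes\sA_2$. The torus consists of the $3\times3$ matrices with non-zero entries, modulo scaling of rows and columns. Let $a_i$ be the three even monomials of the determinant and $b_i$ the three odd ones. They identify $T$ with
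\[
\{a_0a_1a_2=b_0b_1b_2\}/\bG_m=(Y\times Y)/\mu_3,\qquad Y=\{a_0a_1a_2=1\}.
\]
The group $\Aut(M)=(S_3\wr C_2)\times\{\pm1\}$ permutes the two triples and inverts the coordinates.

If $G_3=1$, use Lemma \ref{lemEasy} (a). Suppose $|G_3|=3$. If $G_3$ acts on only one tensor factor, then $G$ permutes a basis of the other factor up to sign, and Step 1 applies. Otherwise $G_3$ permutes only one triple, say the $a_i$, and $G$ fixes one of the $b_i$, say $b_0$. Normalizing $b_0=1$ gives $T=\{a_0a_1a_2=b_1b_2\}\simeq\bG_m^5/\bG_m$, and Theorem \ref{thA4} applies.

Suppose $|G_3|=9$. Apply Definition \ref{defH} to the $a_i$. By \eqref{eqH}, the equation $a_0a_1a_2=1$ determines $t$, so $\bC(Y)^{C_3}=\bC(h_1,h_2)$. Here $\mu_3$ acts by scalars, a transposition interchanges $h_1$ and $h_2$, and inversion inverts both. So $\bC(M)^{G_3}$ comes from a sublattice of index $3$ in $\bZ^4$, on which $G_2$ acts by signed permutations. Apply Lemma \ref{lemOdd}.
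\end{proof}

\section{The subgroups of $W(\sF_4)$}\label{seF4}

The group $W=\Aut(\sD_4)$ is the Weyl group of $\sF_4$. The long roots are $\pm e_a\pm e_b$, and the short roots are $\pm e_a$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The roots of each length fall into three frames, a frame being four mutually orthogonal pairs of roots. We call the short frames {\it rows} and the long frames {\it columns}, and number both by $\bZ/3\bZ$. Row $0$ is $\{\pm e_a\}$, with stabilizer $W(\sB_4)$. The action on frames gives $W/E\simeq S_3\times S_3$, and the Weyl group of a subsystem $\sA_2+\sA_2$ is a complement to $E$. There is a similarity $\sD_4^*\to\sD_4$ which normalizes $W$ and interchanges rows and columns. Put $\overline W=W/\{\pm1\}$.

Row $i$ gives four functions $t^\lambda+t^{-\lambda}$ in $\bC(\sD_4^*)$. Column $j$ splits them into two couples, its roots being the sums and differences of weights within a couple. Let $x_{ij}$ be the sum over one couple minus the sum over the other. Then $W$ permutes the nine functions $x_{ij}$ up to sign. Put $\lambda_a=t_a+t_a^{-1}$ and $w=\prod_a2/(t_a^{1/2}+t_a^{-1/2})$, so that $w^2=\prod(1-z_a^2)$. Up to signs, the three rows are
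\begin{gather*}
(\lambda_1+\lambda_2-\lambda_3-\lambda_4,\ \lambda_1-\lambda_2+\lambda_3-\lambda_4,\ \lambda_1-\lambda_2-\lambda_3+\lambda_4),\\
8w^{-1}(z_1z_2+z_3z_4,\ z_1z_3+z_2z_4,\ z_1z_4+z_2z_3),\\
8w^{-1}(z_1z_2-z_3z_4,\ z_1z_3-z_2z_4,\ z_1z_4-z_2z_3).
\end{gather*}

\begin{lemma}\label{lemModel}
{\rm (1)} The $x_{ij}$ identify $\bC(\sD_4^*)^{\{\pm1\}}$ with the function field of
\[
X=\{(x_{ij})\in\bP^8:\ x_{ij}^2=\alpha_i-\alpha_j'\ \text{for some }\alpha_i,\alpha_j'\}.
\]
{\rm (2)} For a suitable choice of signs, $\overline W=U\rtimes(S_3\times S_3)$ acts on $X$ as follows. The group $S_3\times S_3$ permutes rows and columns, and $U=E/\{\pm1\}$ consists of the sign changes which are even on every row and every column.\\
{\rm (3)} There is an automorphism $*$ of $\overline W$, interchanging the two factors of $\overline W/U$, such that $\bC(\sD_4)^G\simeq\bC(\sD_4)^{G^*}$ whenever $-1\in G$. Here $G^*$ is the preimage of $(G/\{\pm1\})^*$.
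\end{lemma}

\begin{proof}
(1) We have $\lambda_a-\lambda_b=4(z_a^2-z_b^2)/((1-z_a^2)(1-z_b^2))$. Hence, for every $i$,
\[
x_{i1}^2-x_{i2}^2=64w^{-2}(z_1^2-z_2^2)(z_3^2-z_4^2),
\]
and similarly for the other pairs of columns. So we get a map to $X$. This variety is irreducible of dimension $4$, being a Kummer cover of $\bP^4$ branched along nine distinct hyperplanes. The last two rows determine the ratios $z_a/z_b$. The first row then determines $(1-z_3^2)/(1-z_2^2)$, hence $z_1^2$. Finally $x_{00}/x_{10}$ determines $w$. These functions generate $\bC(\sD_4^*)^{\{\pm1\}}$.

(2) The element $s_{12}$ changes the signs of a $2\times2$ submatrix. Its conjugates generate $E/\{\pm1\}$, and such submatrices generate the stated group. The group $C_3\times C_3$ fixes no non-trivial element of $\{\pm1\}^9/\{\pm1\}$. So $H^1(S_3\times S_3,\{\pm1\}^9/\{\pm1\})=0$, and after a change of signs the complement acts by permutations.

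(3) Transposition of matrices preserves $X$ and normalizes $\overline W$. Conjugate it by the similarity $\sD_4^*\to\sD_4$.
\end{proof}

Passing from $\sD_4^*$ to $\sD_4$ divides $X$ by the sign changes of whole rows. The quotient $Q$, which is birational to $T/\{\pm1\}$, consists of the triples of points $x_i\in\bP^2$ lying on a common conic $\sum\nu_jx_j^2=0$ with $\nu\in B$. Let $R$ be the conic $r_0^2+r_1^2+r_2^2=0$. Let $V=\{1,\delta_0,\delta_1,\delta_2\}$ act on it, where $\delta_j$ changes the sign of $r_j$; thus $R/V=B$. Putting $r_{*j}^2=\nu_j$ and $r_{ij}=r_{*j}x_{ij}$ gives a birational identification
\[
Q\sim(R_*\times R_0\times R_1\times R_2)/V,
\]
with $V$ acting diagonally. Here $U=\{(d_0,d_1,d_2)\in V^3:d_0d_1d_2=1\}$ acts on the last three factors, and $S_3\times S_3$ permutes the indices $i$ and $j$.

Nine elements of $U$ have the form $(d,d,1)$ up to order. They lift to involutions of $E$, and the $(1,d,d)$ are the images of the even sign changes. The other six non-trivial elements are $a_k^\pm=(\delta_{k\pm i})_i$. They form two subgroups $U_\pm$, whose preimages are the quaternion subgroups of $E$. Define permutations of the positions $(i,j)$ by
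\[
\rho_r=+(1,0),\qquad\rho_c=+(0,1),\qquad\rho_\pm=+(1,\pm1),\qquad\iota(i,j)=(-i,-j),
\]
where $+(a,b)$ denotes a translation. The elements $\rho_r,\rho_c$ have no non-trivial fixed points on $U$, while $\rho_\pm$ fixes exactly $U_\pm$. The involution $\iota$ interchanges $a_1^\pm$ and $a_2^\pm$, so $U_\pm$ is a free $\bF_2[\langle\iota\rangle]$-module. The group $(C_3\times C_3)\rtimes\langle\iota\rangle$ is both the stabilizer of $U_\pm$ and the normalizer of $\langle\rho_\pm\rangle$. A transposition of two columns interchanges $+$ and $-$.

Put $m_{ij}=r_{ij}^2$, so that the rows of $m$ form a point of $B^3$, and
\[
c_j=\prod_im_{ij},\qquad p_j=r_{*j}\Big/\prod_ir_{ij},\qquad b_k=\prod_im_{i,i+k},\qquad\beta_k=\prod_ir_{i,i+k}.
\]
The point $p\in\bP^2$ is invariant under $V\times U$. The point $\beta\in\bP^2$ is invariant under $V\times U_-$, and $a_k^+$ changes the sign of $\beta_k$ only. Comparing degrees over $B^3\times\bP^2$, we obtain
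\begin{align}
Q/U&\sim\{(m,p):\ \textstyle\sum c_jp_j^2=0\},\label{eqU}\\
Q/U_-&\sim\{(m,\beta,p):\ \beta_k^2\propto b_k,\ \textstyle\sum c_jp_j^2=0\}.\label{eqUm}
\end{align}

For $G\le W$, let $\overline G$ be its image in $\overline W$, and put $U_G=\overline G\cap U$. Let $\Gamma\le S_3\times S_3$ be its image modulo $E$, and $\Gamma_3=\Gamma\cap(C_3\times C_3)$.

\begin{theorem}\label{thF4}
Let $G\le W$. If $G$ is not conjugate to $G_0$ and $G\cap E\not\simeq Q_8$, then $\bC(\sD_4)^G$ is rational.
\end{theorem}

\begin{proof}
If $\Gamma_3\le\langle\rho_c\rangle$, then $G$ fixes a row, and Theorem \ref{thB4} applies. So assume that $\Gamma_3$ moves the rows. As before, assume that $G$ has no reflections and no fixed vectors.

\step1 $U_G=1$. We have $H^1(\Gamma,U)=H^1(\Gamma/\Gamma_3,U^{\Gamma_3})=0$ by the facts just listed. So $G$ is conjugate into $W(\sA_2+\sA_2)\times\{\pm1\}$. The subgroup $(SL_3\times SL_3)/\mu_3$ of the group of type $\sF_4$ identifies $T$ with the torus $(Y\times Y)/\mu_3$ of Section \ref{seA2}, compatibly with these actions. Apply Theorem \ref{thA2}.

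\step2 $U_G\ne1$ and $-1\notin G$. Then $G\cap E$ is elementary abelian, so all non-trivial elements of $U_G$ have the form $(d,d,1)$ up to order. Since $\Gamma_3$ moves the rows, this forces $U_G=\langle(d,d,1),(1,d,d)\rangle$ for one $d$. So $G$ fixes a column. Applying the similarity, we may take the lattice to be $\sD_4^*$, with $G\le W(\sB_4)$ and $G\cap E=\langle s_{12},s_{23}\rangle$. By \eqref{eqN}, this is the whole group $N$ of sign changes in $G$. The group $G/N\le S_3$ contains $C_3$. As there is no fixed vector, $G/N=S_3$, and its odd elements negate $e_4$.

We have $\bC(\sD_4^*)=\bC(z_1,\ldots,z_4,w)$, and $w$ is invariant. The $N$-invariants are generated by $z_1^2,z_2^2,z_3^2$, $q=z_1z_2z_3$ and $w_\pm=w/(1\mp z_4)$. Apply Definition \ref{defH} to the parameters of the three points $(z_a^2:1-z_a^2:-1)$ of $B$. Then $(f_0:f_1:f_2)=(q^2:w_+w_-:-1)$. By \eqref{eqLine}, the fixed field of $N\rtimes C_3$ is the function field over $\bC(h_1,h_2)$ of the quadric
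\[
P_0P_0'\,q^2+\om P_1P_1'\,w_+w_-=\om^2P_2P_2'.
\]
The remaining involution interchanges $h_1$ with $h_2$ and $w_+$ with $w_-$, and sends $q$ to $\pm q$. It preserves the point $q=0$, $w_+=\om^2P_2/P_1$, $w_-=\om^2P_2'/P_1'$. So the descended quadric is rational over $\bC(h_1+h_2,h_1h_2)$.

\step3 From now on $-1\in G$ and $U_G\ne1,U_\pm$. If $\Gamma_3=\langle\rho_r\rangle$, pass to $G^*$, which fixes a row, and use Theorem \ref{thB4}.

If $\Gamma_3=C_3\times C_3$, then $U_G=U$, because $U_+$ and $U_-$ are non-isomorphic simple modules. Apply Definition \ref{defH} to the parameters of the rows of $m$, so that $c_j=f_j$. The equation in \eqref{eqU} is linear in $t$. So the fixed field of $U\rtimes\langle\rho_r\rangle$ is $\bC(h_1,h_2)(\bP^2)$. The group $\Gamma/\langle\rho_r\rangle$ acts faithfully on $\bC(h_1,h_2)$ and permutes the $p_j$. Apply Theorem \ref{thLin} (2).

It remains to treat $\Gamma_3=\langle\rho_+\rangle$. By Sylow's theorem and the Frattini argument, we may assume
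\[
\overline G=\langle U_G,\rho_+\rangle\quad\text{or}\quad\langle U_G,\rho_+,\iota a\rangle\ \text{ with }a\in U_+.
\]
Also $U_G=(U_G\cap U_+)(U_G\cap U_-)$, with second factor $1$ or $U_-$. After conjugation by a translation, $U_G$ is therefore $U$, $\langle U_-,a_0^+\rangle$ or $\langle a_0^+\rangle$.

\step4 $U_G=U$. Project \eqref{eqU} to $p\in\bP^2$, on which $\Gamma$ acts faithfully. The generic fibre is a divisor of degree $(1,1,1)$ in $B^3$. It is smooth, as the fibre over $(1:1:0)$ is, so it is a del Pezzo surface of degree $6$. It contains the $\Gamma$-fixed point $m_{00}=m_{11}=m_{22}=0$. Hence it descends to a rational surface over the rational field $\bC(\bP^2)^\Gamma$.

\step5 $U_G=\langle U_-,a_0^+\rangle$. Write $(m_{ii}:m_{i,i+1}:m_{i,i+2})=(1-v_i:v_i:-1)$ and $q=\sqrt{-1}\,\beta_1/\beta_2$. By \eqref{eqUm}, the quotient $Q/U_G$ is given by
\[
q^2=v_0v_1v_2,\qquad\textstyle\sum_j(1-v_j)v_{j-1}p_j^2=0.
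\]
Put $y_j=qp_{j+1}/(v_{j-1}p_j)$ and $L_j=v_{j-1}p_j^2(1-y_j^2)$. The second equation becomes $\sum L_j=0$. From $y$ and $(L_0:L_1:L_2)$ we recover $q=y_0y_1y_2$, then $p$ from $p_jp_{j+1}\propto y_jL_j/(1-y_j^2)$, and then $v$. So $Q/U_G\sim\bG_m^3\times B$.

The element $\rho_+$ shifts the indices. The element $\iota a$ acts by $v_i\mapsto1/v_{-i}$, $p_j\mapsto p_{-j}$, $q\mapsto\pm1/q$. Hence it acts by $y_j\mapsto\pm1/y_{-1-j}$ and, projectively, by $L_j\mapsto L_{-1-j}$. Multiplying the $y_j$ by $\sqrt{-1}$ if necessary, we make the action on them purely monomial. It is faithful, so Theorems \ref{thLin} (2) and \ref{th3} apply.

\step6 $U_G=\langle a_0^+\rangle$. Let $\widetilde G$ be the group generated by $V$ and $\overline G$, acting on $R^4$. It acts on $R_*$ with kernel $\langle a_0^+\rangle$; let $k=\bC(R_*)^{\widetilde G}$. Choose a coordinate $y_i$ on $R_i$ such that $\delta_i(y_i)=-y_i$. The other two involutions of $V$ invert $y_i$ up to a constant. Since $\widetilde G$ centralizes $a_0^+$, it permutes and inverts the $y_i$ up to constants. So the generic fibre of $R^4/\widetilde G$ over $k$ is birational to a torsor under a $k$-torus with character lattice $\sD_3$. The torsor is trivial.

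On this lattice, $V$ acts by even sign changes and $\rho_+$ has order $3$, so both lie in $W(\sD_3)$. The involution $\iota$ interchanges $R_1$ and $R_2$, and it interchanges the two fixed points of $\delta_0$ on $R_0$. So it lies over a transposition and has determinant $+1$. The elements $a_1^+,a_2^+$ act as $-1$. Hence, unless $\iota\in\overline G$, the Galois group acts through $W(\sD_3)=W(\sA_3)$. The torus is then the quotient by $\bG_m$ of the multiplicative group of a quartic \'etale $k$-algebra, which is $k$-rational.

Finally let $\overline G=\langle a_0^+,\rho_+,\iota\rangle$. The preimage of $\langle a_0^+,\rho_+\rangle$ is cyclic of order $12$, and it makes $M$ a free module of rank one over the principal ideal ring $\bZ[\zeta_{12}]$. The element $\iota$ lifts to the product $g$ of the reflections in two orthogonal roots, one long and one short. No $h\in W$ with $h^2=-1$ commutes with $g$, since $h$ would rotate one of these roots onto a multiple of the other. So $g$ inverts the elements of order $4$ as well as those of order $3$. Thus $g(x)=u\bar x$ with $u\bar u=1$, and $u$ is a root of unity. Therefore $G$ preserves the twelfth roots of unity, which form a root system $\sA_2+\sA_2$ spanning $M$. Apply Theorem \ref{thA2}.
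\end{proof}

\section{The case $G\cap E\simeq Q_8$}\label{seQ8}

After conjugation we have $U_G=U_-$ and $\Gamma=\Gamma_3$ or $\Gamma_3\rtimes\langle\iota\rangle$. Since $U/U_-$ is free over $\bF_2[\langle\iota\rangle]$, we have $H^1(\Gamma,U/U_-)=0$. So we may assume $\overline G=U_-\rtimes\Gamma$.

\begin{theorem}\label{thQ8}
Let $\overline G=U_-\rtimes\Gamma$ as above. If $\Gamma_3\ne1,\langle\rho_+\rangle$, then $\bC(\sD_4)^G$ is rational.
\end{theorem}

We shall use the conic
\[
\mathcal C(s,s'):\quad\textstyle\sum_j\nu_j(s)\nu_j(s')x_j^2=0,
\]
with $S_3$ acting on $s,s'$ as in Definition \ref{defH} and permuting the $x_j$. This equivariant family over $B\times B$ is smooth where $s^3\ne1$ and $s'^3\ne1$. Suppose $H\le S_3$ acts faithfully on a field $L\ni s,s'$, compatibly with the action on $s,s'$. Then $\mathcal C(s,s')$ descends to $L^H$.

\begin{lemma}\label{lemUnr}
The descended conic is unramified at every place of $L^H$ which has odd ramification index in $L$ and above which $s^3\ne1$ and $s'^3\ne1$.
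\end{lemma}

\begin{proof}
Pass to completions. Over the fixed field of a Sylow $2$-subgroup of the decomposition group, the smooth model descends along an unramified extension. That field has odd degree over the completion of $L^H$, so the residue vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thQ8}]
\step1 $\Gamma_3=\langle\rho_c\rangle$. The group $V\times U_-$ acts on $R_*\times R_0$ as $V\times V$. Let $s,s'$ be the parameters of the two copies of $R/V=B$. For $i=\pm1$, the point $(r_{ij}/(r_{*,j-i}\,r_{0,j+i}))_j$ of $\bP^2$ is invariant under $V\times U_-$. So $Q/U_-$ is birational to the product over $\bC(s,s')$ of the two conics
\[
\textstyle\sum_j\nu_{j-i}(s)\nu_{j+i}(s')x_j^2=0\qquad(i=\pm1),
\]
which are $\mathcal C(s,\om^is')$ after renumbering. The fixed field of $\rho_c$ in $\bC(s,s')$ is $k'(\tau)$, where
\[
k'=\bC(s/s'),\qquad\tau=\frac{(s^3-1)(s^3+s'^3)}{(s'^3-1)s^3}.
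\]
By Lemma \ref{lemUnr}, both descended conics are unramified outside $\tau=0,\infty$. If $\Gamma=\Gamma_3$, apply Lemma \ref{lemCon} (1). The involution $\iota$ fixes $\tau$, acts non-trivially on $k'$, and interchanges the conics. So if $\iota\in\Gamma$, apply Lemma \ref{lemCon} (2).

\step2 If $\Gamma_3=\langle\rho_r\rangle$, then $G^*$ falls under Step 1. Suppose $\Gamma_3=\langle\rho_-\rangle$. The matrix $(m_{i,j-i})$ has zero row sums, and the $c_j$ and $b_k$ are the even and odd monomials of its determinant. They determine it up to scaling of rows and columns, and the vanishing of the row sums fixes the column scaling. So $m\mapsto(c:b)$ maps $B^3$ birationally onto the cubic
\[
\textstyle\sum c_j=\sum b_k,\qquad\prod c_j=\prod b_k.
\]
It follows from \eqref{eqUm} that $Q/U_-$ has a birational involution which fixes $(c,p)$ and sends $(b_k,\beta_k)$ to $(b_{-k},\beta_{-k})$. It commutes with $\iota$. The translation $+(x,y)$ shifts the index of $(c,p)$ by $y$, and that of $(b,\beta)$ by $y-x$. Hence the involution conjugates $\langle\rho_-\rangle$ to $\langle\rho_c\rangle$, and Step 1 applies again.

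\step3 Let $\Gamma_3=C_3\times C_3$ and $H=\Gamma/\langle\rho_+\rangle$, so $H=C_3$ or $S_3$. We claim that $Q/\langle U_-,\rho_+\rangle$ is $H$-equivariantly birational to
\begin{equation}\label{eqTwo}
\mathcal C(\zeta_0,\zeta_1)\times\mathcal C(\zeta_0,\zeta_2)\quad\text{over the torus }\ \zeta_0\zeta_1\zeta_2=1,
\end{equation}
where $\rho_c$ multiplies each $\zeta_a$ by $\om^{-1}$ and $\iota$ inverts each $\zeta_a$.

Let $u_i$ be the parameter of $(m_{i,i+k})_k\in B$, and use Definition \ref{defH}. Then $b_k=f_k$. The element $\rho_+$ shifts the indices of the $u_i$ and $p_j$, and fixes $\beta$. By Lemma \ref{lemH}, the $\rho_+$-invariants of $\bC(m,\beta)$ form the function field over $\bC(h_1,h_2)$ of the conic
\begin{equation}\label{eqC1}
\textstyle\sum_k\om^kP_kP_k'\,\beta_k^2=0.
\end{equation}

Put $\xi_k=\om^k\epsilon_k$ and $c(\theta)=\prod_k(\theta-\xi_k)$. By \eqref{eqH},
\[
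c_j=\textstyle\prod_i\nu_{j-i}(u_i)\propto\prod_k(\theta_{j-k}-\epsilon_k)=c(\theta_j).
\]
Let $\Pi$ be the polynomial of degree $\le2$ with $\Pi(\theta_j)=\theta_jc(\theta_j)p_j$. Up to a scalar it is $\rho_+$-invariant. The residue theorem for $\Pi(\theta)^2d\theta/(c(\theta)(\theta^3-t))$ gives
\[
\frac13\sum_jc(\theta_j)p_j^2=\sum_k\frac{\Pi(\xi_k)^2}{c'(\xi_k)(t-\xi_k^3)}.
\]
Now $1/c'(\xi_k)\propto\xi_{k+1}-\xi_{k+2}$ and $t-\xi_k^3\propto\beta_k^2/(\om^k-h_2)^3$. In the coordinates $y_k=(\om^k-h_2)^2\Pi(\xi_k)/\beta_k$, formula \eqref{eqXi} therefore turns $\sum c_jp_j^2=0$ into
\begin{equation}\label{eqC2}
\textstyle\sum_k\om^kP_k'\,y_k^2=0.
\end{equation}
So the quotient is the product of \eqref{eqC1} and \eqref{eqC2} over $\bC(h_1,h_2)$.

The group $H$ acts as follows, where $\mu=h_1/h_2$ and $\Pi$ is taken up to a scalar:
\begin{align*}
\rho_c&:\ (h_1,h_2)\mapsto\om^{-1}(h_1,h_2),&&\xi_k\mapsto\om^{-1}\xi_{k+1},&&\Pi(\theta)\mapsto\Pi(\om\theta),\\
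\iota&:\ (h_1,h_2)\mapsto(1/h_2,1/h_1),&&\xi_k\mapsto\mu/\xi_{-k},&&\Pi(\theta)\mapsto\theta^2\Pi(\mu/\theta).
\end{align*}
Thus it permutes the $\beta_k$, and the $y_k$ up to factors, by $k\mapsto k+1$ and $k\mapsto-k$. Define
\[
\zeta_0=\frac{h_1^2h_2^2-h_2}{1-h_1h_2^2},\qquad\zeta_1=\frac1{h_1h_2},\qquad\zeta_2=\frac{h_1^2h_2^2-h_1}{1-h_1^2h_2}.
\]
These generate $\bC(h_1,h_2)$, have product $1$, and transform as claimed. The identity
\[
(h_1h_2\om^k-1)P_k=\om^k\big((h_1^2h_2^2-h_1)-(1-h_1^2h_2)\om^k\big)
\]
shows that $P_k\propto\om^k\nu_k(\zeta_2)/\nu_k(\zeta_1)$. Likewise $P_k'\propto\om^k\nu_k(\zeta_0)/\nu_k(\zeta_1)$. After rescaling the variables, \eqref{eqC1} and \eqref{eqC2} become $\mathcal C(\zeta_0,\zeta_2)$ and $\mathcal C(\zeta_0,\zeta_1)$. On each conic, the action of $H$ differs from the permutation action by a diagonal automorphism, that is, by a cocycle with values in $V$. Since $H^1(H,V)=0$, the claim follows.

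\step4 $H=C_3$. The quotient of the torus in \eqref{eqTwo} is birational to the plane with coordinates $(\zeta_0:\zeta_1:\zeta_2)$. Consider the generic line through $O=(1:1:1)$, defined over the function field $k$ of the pencil. On this line $\zeta_a^3=\zeta_a^2/(\zeta_{a+1}\zeta_{a+2})$ has degree $2$. It takes the value $1$ simply at $O$ and at one further $k$-point $O_a$. Above $O$, one coefficient of $\mathcal C(\zeta_0,\zeta_a)$ vanishes to order $2$ and the others are units, so the conic is unramified at $O$. By Lemma \ref{lemUnr}, it is unramified outside $\{O_0,O_a\}$. Apply Lemma \ref{lemCon} (1).

\step5 $H=S_3$. Write $\zeta_a/\zeta_0=(1-z_a)/(1+z_a)$ for $a=1,2$, with new variables $z_1=x$ and $z_2=\sigma x$. Then $\iota$ acts by $x\mapsto-x$. The $H$-invariants form the field $k(\tau)$, where $k=\bC(\sigma)$ and $\tau=x^2$. The places with even ramification index are $\tau=0,\infty$. We have
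\begin{gather*}
\zeta_0^3-1=\frac{2(1+\sigma)x}{(1-z_1)(1-z_2)},\\
\zeta_1^3-1=\frac{2x(\sigma\tau+\sigma-2)}{(1+z_1)^2(1-z_2)},\qquad
\zeta_2^3-1=\frac{2x(\sigma^2\tau+1-2\sigma)}{(1+z_2)^2(1-z_1)}.
\end{gather*}
By Lemma \ref{lemUnr}, each of the two conics is unramified outside $0$, $\infty$ and one further $k$-point.

Above $\tau=\infty$ lies the place $(\zeta_0,\zeta_1,\zeta_2)=(1,-1,-1)$, with decomposition group $\langle\iota\rangle$. Since $\nu(1)=(0:1:-1)$ and $\nu(-1)=(-2:1:1)$, both conics reduce there to $x_1^2-x_2^2=0$. By Hensel's lemma, the point $(0:1:1)$ lifts uniquely to a point with $x_0=0$ over the completion. By uniqueness, the lift is $\iota$-invariant. So both descended conics split over the completion at $\infty$, and are unramified there. Lemma \ref{lemCon} (1) applies, with common point $\tau=0$.
\end{proof}

\section{Proof of Theorem \ref{thMain}}\label{sePT}

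We have (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) in general, and (iv) $\Rightarrow$ (v) by Table 1. To prove (v) $\Rightarrow$ (i), suppose that $\bC(M)^G$ is not rational. By Theorems \ref{thDade}, \ref{thDec}, \ref{thA4}, \ref{thA4d}, \ref{thA2} and Lemma \ref{lemEasy} (a), we may take $M=\sD_4$ and $G\le W$. By Theorems \ref{thF4} and \ref{thQ8}, $G$ is conjugate to $G_0$ or to the preimage in $W$ of one of
\[
U_-,\qquad U_-\rtimes\langle\iota\rangle,\qquad U_-\rtimes\langle\rho_+\rangle,\qquad U_-\rtimes\langle\rho_+,\iota\rangle.
\]
So at most five conjugacy classes have non-rational fixed fields. Table 1 lists five distinct classes with non-rational fixed fields. Hence the two lists coincide. \qed

\begin{proof}[Proof of Corollary \ref{corN}]
The $D$-invariants are generated by the monomials in a $G$-sublattice of finite index in $\bZ^5$. Let $M$ be its sublattice of degree $0$. By Theorem \ref{thLin} (1), the fixed field is rational over $\bC(M)^G$. Four groups of Table 1 contain $Q_8$, so they do not embed in $S_5$. A subgroup $D_4$ of $S_5$ fixes a letter, so it has $M^G\ne0$ and Lemma \ref{lemEasy} (b) applies. In all other cases apply Theorem \ref{thMain}.
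\end{proof}

\end{document}
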